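\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{microtype}
\usepackage{tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
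\newcommand{\spn}{\operatorname{span}}
\newcommand{\proofstep}[2]{\par\medskip\noindent\textbf{Step #1: #2.}}

\begin{document}

\title{The Union Problem for Lust-Piquard Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $\Lambda\subset\Z$ is a Lust-Piquard set if all invariant means on
$L^\infty(\T)$ assign the same Fourier coefficients to each bounded function
with spectrum in $\Lambda$. Lef\`evre and Rodr\'iguez-Piazza showed that the
union of two such sets is a Lust-Piquard set when one of them is closed in the
Bohr topology. We settle the general case by constructing two Lust-Piquard sets
of positive integers whose union is not a Lust-Piquard set. We also prove that
the union theorem does hold when, for one of the two sets, invariance under a
fixed countable group of translations already forces the means to agree. In
particular, the union of a Lust-Piquard set and a Rosenthal set is a
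Lust-Piquard set. Finally, we show that no infinite IP-set is a Lust-Piquard
set, which answers a question of Lef\`evre, Li, Queff\'elec and
Rodr\'iguez-Piazza.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Translation invariance determines the integral of a continuous function on the
circle $\T=\mathbb R/\Z$. For bounded measurable functions this is no longer
so: $L^\infty(\T)$ carries invariant means other than the Lebesgue integral
\cite{Rudin72}. The functions on which all these means agree include the
Riemann-integrable ones and form a strictly larger class
\cite{RubelShields,Talagrand}. Lust-Piquard \cite{LP81,LP89} connected this
phenomenon with the theory of thin sets by studying the spectra that force
such an agreement.

We write $e(x)=\exp(2\pi ix)$ and $e_n(x)=e(nx)$. For $\Lambda\subset\Z$, the
subspaces $L^\infty_\Lambda\subset L^\infty(\T)$ and $C_\Lambda\subset C(\T)$
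consist of the functions whose Fourier coefficients vanish outside $\Lambda$.
A \emph{mean} is a positive linear functional $M$ on $L^\infty(\T)$ with
$M(1)=1$. It is \emph{invariant} if $M(f(\cdot-s))=M(f)$ for all
$f\in L^\infty(\T)$ and $s\in\T$.

\begin{definition}[\cite{LLQR}, Definition~4.1]\label{def:LP}
A set $\Lambda\subset\Z$ is a \emph{Lust-Piquard set} if
\begin{equation}\label{eq:LP}
 M(e_{-n}f)=\widehat f(n)
 \qquad(f\in L^\infty_\Lambda,\ n\in\Z)
\end{equation}
for every invariant mean $M$.
\end{definition}

These sets are called totally ergodic in \cite{LP81}. They lie between two
classical families. Every \emph{Rosenthal set}, that is, every $\Lambda$ with
$L^\infty_\Lambda=C_\Lambda$, is a Lust-Piquard set. Li \cite{Li} proved that
every Lust-Piquard set is a \emph{Riesz set}, meaning that all measures with
spectrum in it are absolutely continuous. Neither implication can be reversed.
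The primes congruent to $2$ modulo $5$ form a Lust-Piquard set which is not a
Rosenthal set \cite{LP89}, and Katznelson showed that $\N$ is not a
Lust-Piquard set \cite[pp.~37--38]{RubelShields}.

This paper concerns two questions about the class. The first is whether it is
stable under unions, a problem solved under an additional hypothesis in
\cite{LR09}. The second, posed in \cite[Section~4]{LLQR}, is whether it
contains an IP-set. Both answers are negative. We also identify a countability
condition under which the union theorem is true.

\subsection{The union problem}

The model for union theorems is Drury's result that Sidon sets are stable under
finite unions \cite{Drury}. Other classes behave differently. Stability fails
for Riesz sets, because $\Z$ is a union of two half-lines, and for sets of
uniform convergence \cite{Fournier}.

For Lust-Piquard sets, the known results are positive. Lef\`evre and
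Rodr\'iguez-Piazza proved that the union of a Riesz set and a Lust-Piquard set
is a Riesz set \cite{LR06}. They later proved that the union of two
Lust-Piquard sets is a Lust-Piquard set provided that one of them is closed in
the Bohr topology of $\Z$ \cite{LR09}. To our knowledge, it has remained open
whether that hypothesis can be dropped. Our main theorem shows that it cannot.

\begin{maintheorem}\label{thm:A}
There exist disjoint Lust-Piquard sets $\Lambda^+,\Lambda^-\subset\N$ whose
union is not a Lust-Piquard set. More precisely, there are
$g\in L^\infty_{\Lambda^+\cup\Lambda^-}$ and an invariant mean $M$ such that
\[
 \|g\|_\infty\le1,\qquad \widehat g(0)=0,\qquad |M(g)|\ge\frac18.
\]
\end{maintheorem}

The sets are assembled from finite blocks. Each block is the product of an
interval of integers and the edge set of a sparse random graph. A coloring of
the graph defines an average of translations, which retains exactly the
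monochromatic edges. Every coloring with few colors leaves many such edges, and
this yields a bounded function on the block that no short average can make
small. We then split the interval according to the Rudin--Shapiro signs. A
bounded function on either half can be large on only a few edges. By local
sparsity, four colors remove those edges, and a random coloring takes care of
the others.

\subsection{A union theorem for countable groups of translations}

In this construction the translations have to be chosen after the function.
The following definition describes the opposite situation, in which one
countable supply of translations serves for all functions.

\begin{definition}\label{def:DLP}
Let $D$ be a dense subgroup of $\T$. A mean is \emph{$D$-invariant} if it is
invariant under the translations by elements of $D$. A set $\Lambda\subset\Z$
is a \emph{$D$-Lust-Piquard set} if \eqref{eq:LP} holds for every
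$D$-invariant mean.
\end{definition}

\begin{maintheorem}\label{thm:B}
Let $\Lambda_1$ be a Lust-Piquard set, and let $\Lambda_2$ be a
$D$-Lust-Piquard set for some countable dense subgroup $D\subset\T$. Then
$\Lambda_1\cup\Lambda_2$ is a Lust-Piquard set.
\end{maintheorem}

A $D$-invariant mean integrates every Riemann-integrable function correctly
(Lemma~\ref{lem:means}). We therefore obtain the following consequence.

\begin{corollary}\label{cor:Rosenthal}
Let $\Lambda_1$ be a Lust-Piquard set. If $\Lambda_2$ is a Rosenthal set, or
more generally if every element of $L^\infty_{\Lambda_2}$ has a
Riemann-integrable representative, then $\Lambda_1\cup\Lambda_2$ is a
Lust-Piquard set. In particular, finite unions of Rosenthal sets are
Lust-Piquard sets.
\end{corollary}

No condition on Bohr closures is imposed here, and a Rosenthal set can be dense
in $\Z$ for the Bohr topology \cite{LR06}. Theorems~\ref{thm:A} and~\ref{thm:B}
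together also show that neither $\Lambda^+$ nor $\Lambda^-$ is a
$D$-Lust-Piquard set for any countable $D$.

\subsection{IP-sets}

The \emph{IP-set} generated by a sequence of integers $(p_n)$ is the set of all
sums $\sum_{n\in A}p_n$ with $A\subset\N$ finite. Lef\`evre, Li, Queff\'elec
and Rodr\'iguez-Piazza \cite[Theorem~4.2]{LLQR} constructed a Lust-Piquard set
that contains a translate of every finite piece of an infinite IP-set. Their
method is localization in the Bohr topology, which does not apply to the IP-set
itself, and they asked whether an IP-set can be a Lust-Piquard set.

\begin{maintheorem}\label{thm:C}
No infinite IP-set is a Lust-Piquard set. Consequently, a Lust-Piquard set
contains no translate of an infinite IP-set.
\end{maintheorem}

For $p_n=2^{n-1}$ this is Katznelson's result on $\N$.

\medskip
\noindent\textbf{Notation.}
An \emph{average of length $n$} is a measure
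$\sigma=\frac1n\sum_{i=1}^n\delta_{s_i}$ on $\T$, with repetitions allowed.

\begin{center}
\small
\begin{tabularx}{0.94\textwidth}{@{}lX@{}}
\hline
Symbol & Meaning\\
\hline
$\N$, $[N]$ & $\{1,2,\ldots\}$ and $\{1,\ldots,N\}$\\
$\|x\|_\T$ & distance from $x$ to the nearest integer\\
$\kappa_T$ & normalized Fej\'er kernel, $\kappa_T(y)=|T^{-1}\sum_{j=0}^{T-1}e(jy)|^2$\\
$\chi_a$ & the character $z\mapsto e(z_v-z_u)$ of $\T^N$, for an edge $a=\{u,v\}$ with $u<v$\\
$q_b$ & the polynomial $\sum_{u<v}b_{uv}\,e(z_v-z_u)$ on $\T^N$\\
$b^c$, $P_c$ & restriction to the edges that are monochromatic for the coloring $c$\\
\hline
\end{tabularx}
\end{center}

\section{Invariant means and averages}\label{sec:means}

We first recall the standard description of invariant means through averages.
Let $D\subset\T$ be a dense subgroup, possibly $\T$ itself. A net
$(\sigma_\alpha)$ of averages supported in $D$ is \emph{asymptotically
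invariant} if $\|\delta_s*\sigma_\alpha-\sigma_\alpha\|\to0$ for every
$s\in D$. To obtain such a net, take a finite set $F\subset D$ and an integer
$l$, and convolve the measures $\frac1l\sum_{j<l}\delta_{js}$ over $s\in F$.
If $D$ is countable, a sequence of these convolutions suffices.

\begin{lemma}\label{lem:means}
Let $D\subset\T$ be a dense subgroup.
\begin{enumerate}
\item[(i)] Every $D$-invariant mean agrees with the Lebesgue integral on
Riemann-integrable functions.
\item[(ii)] For every $f\in L^\infty(\T)$ and every asymptotically invariant
net $(\sigma_\alpha)$,
\[
 \max_M|M(f)|=\inf_\sigma\|f*\sigma\|_\infty
 =\lim_\alpha\|f*\sigma_\alpha\|_\infty,
\]
where $M$ ranges over the $D$-invariant means and $\sigma$ over the averages
supported in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in D$ we have $M(e_n)=e(ns)M(e_n)$, so $M(e_n)=0$ when $n\ne0$. This
proves (i) for continuous functions. The Riemann-integrable case follows from
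positivity, by approximation from above and below.

For (ii), note that $|M(f)|=|M(f*\sigma)|\le\|f*\sigma\|_\infty$. Conversely,
choose characters $M_\alpha$ of the algebra $L^\infty(\T)$ with
$|M_\alpha(f*\sigma_\alpha)|=\|f*\sigma_\alpha\|_\infty$. Every weak$^*$
cluster point of the means $h\mapsto M_\alpha(h*\sigma_\alpha)$ is
$D$-invariant, and one of them satisfies
$|M(f)|=\limsup_\alpha\|f*\sigma_\alpha\|_\infty$.
\end{proof}

To verify the Lust-Piquard property, it is enough to reduce the norm by a fixed
factor with small translations.

\begin{lemma}\label{lem:criterion}
Let $\Lambda\subset\Z$. Suppose that for every $\eta>0$ there is a cofinite
subset $\Lambda'\subset\Lambda$ such that each $h\in L^\infty_{\Lambda'}$
admits an average $\sigma$, supported in $\{\|s\|_\T\le\eta\}$, with
$\|h*\sigma\|_\infty\le\frac12\|h\|_\infty$. Then $\Lambda$ is a Lust-Piquard
set.
\end{lemma}

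\begin{proof}
Fix $n\in\Z$ and an invariant mean $M$. Choose $\eta$ with
$2\pi|n|\eta\le1/4$, and let $A$ be the norm of the functional
$h\mapsto M(e_{-n}h)$ on $L^\infty_{\Lambda'}$. We may assume that
$n\notin\Lambda'$. For $h$ and $\sigma$ as in the statement,
$|\widehat\sigma(n)|\ge3/4$, and invariance gives
\[
 M\bigl(e_{-n}(h*\sigma)\bigr)=\widehat\sigma(n)\,M(e_{-n}h).
\]
Hence $\frac34A\le\frac12A$, so $A=0$. Every $f\in L^\infty_\Lambda$ is the sum
of a trigonometric polynomial and an element of $L^\infty_{\Lambda'}$.
Therefore $M(e_{-n}f)=\widehat f(n)$.
\end{proof}

\section{Locally sparse graphs with monochromatic patterns}\label{sec:graphs}

Erd\H os \cite{Erdos} used random graphs to obtain a large chromatic number
while all small subgraphs remain colorable with few colors. We need a version
of his construction in which the edges are indexed by a cyclic group and the
monochromatic edges contain a translate of every short pattern. An edge is a
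two-element subset of $[N]$.

\begin{proposition}\label{prop:graph}
For all $Q,m\in\N$ there is $\Delta\in\N$ with the following property. If $N$
is sufficiently large and $T=\Delta N$, there are edges $(a_t)_{t\in\Z/T\Z}$,
not necessarily distinct, such that the graph $\mathcal E=\{a_t:t\in\Z/T\Z\}$
satisfies:
\begin{enumerate}
\item[(i)] every vertex has degree at most $\log N$;
\item[(ii)] every subgraph with at most $\frac12N^{3/4}$ edges has a proper
coloring with four colors;
\item[(iii)] for every coloring of $[N]$ with $Q$ colors and every
$I\subset\Z/T\Z$ with $1\le|I|\le m$, there is $t_0$ such that all the edges
$a_{t_0+t}$, $t\in I$, are monochromatic.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $\Delta\ge m^2(2Q)^m(1+\log Q)$, and choose the edges $a_t$
independently and uniformly. We show that each property fails with probability
$o(1)$ as $N\to\infty$.

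\proofstep{1}{Degrees}
Put $d=\lceil\log N\rceil$. The probability that some vertex belongs to $a_t$
for at least $d$ indices $t$ is at most
\[
 N\binom Td\Bigl(\frac2N\Bigr)^d
 \le N\Bigl(\frac{6\Delta}{d}\Bigr)^d=o(1).
\]

\proofstep{2}{Local sparsity}
The probability that some set of $j$ vertices spans at least $2j$ edges is at
most
\[
 \binom Nj\binom T{2j}\Bigl(\frac jN\Bigr)^{4j}
 \le\left[\frac{3N}j\Bigl(\frac{3\Delta N}{2j}\Bigr)^2
 \Bigl(\frac jN\Bigr)^4\right]^j
 \le\Bigl(\frac{7\Delta^2j}{N}\Bigr)^j.
\]
The sum over $1\le j\le N^{3/4}$ is $o(1)$. Outside this event, every subgraph
on at most $N^{3/4}$ vertices has a vertex of degree at most three. Removing
such vertices one at a time and coloring them in the reverse order gives (ii).

\proofstep{3}{Monochromatic patterns}
Fix a coloring with classes of sizes $N_1,\ldots,N_Q$. If $N\ge2Q$, a random
edge is monochromatic with probability
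\[
 \frac{\sum_iN_i(N_i-1)}{N(N-1)}\ge\frac{N^2/Q-N}{N^2}\ge\frac1{2Q}.
\]
Fix also $I$. A given translate of $I$ meets $t_0+I$ for at most $m^2$ values
of $t_0$, so there are at least $T/m^2$ pairwise disjoint translates. The
corresponding events are independent, and each has probability at least
$(2Q)^{-m}$. Summing over the colorings and the sets $I$, we find that (iii)
fails with probability at most
\[
 Q^NT^m\exp\Bigl(-\frac{T}{m^2(2Q)^m}\Bigr)\le T^m\exp(-N)=o(1).
 \qedhere
\]
\end{proof}

\section{Random colorings of quadratic polynomials}\label{sec:colorings}

For a complex $N\times N$ matrix $b$, set
\[
 \|b\|_*:=\max_{\xi,\eta\in[-1,1]^N}\Bigl|\sum_{u,v}b_{uv}\xi_u\eta_v\Bigr|.
\]
The maximum is attained at vectors of signs. This norm does not increase when
rows or columns are replaced by zero, or when $b$ is replaced by its real or
imaginary part. Let $\row(b)$ and $\col(b)$ be the sums of the Euclidean norms
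of the rows and of the columns of $b$. For real $b$, Khinchin's inequality with
Szarek's constant \cite{Szarek} gives Littlewood's mixed-norm estimate
\begin{equation}\label{eq:Littlewood}
 \row(b)\le\sqrt2\,\E_\eta\sum_u\Bigl|\sum_vb_{uv}\eta_v\Bigr|
 \le\sqrt2\,\|b\|_*,
 \qquad
 \col(b)\le\sqrt2\,\|b\|_*,
\end{equation}
where $\eta$ is a uniformly distributed vector of signs.

In the rest of this section $b$ is strictly upper triangular. We identify its
entries with weights on edges and put
\[
 q_b(z):=\sum_{u<v}b_{uv}\,e(z_v-z_u)\qquad(z\in\T^N).
\]
For a coloring $c$ of $[N]$, let $b^c_{uv}:=b_{uv}\mathbf 1_{\{c(u)=c(v)\}}$.

\begin{lemma}\label{lem:decoupling}
One has
\begin{equation}\label{eq:norm-equivalence}
 \tfrac14\|q_b\|_\infty\le\|b\|_*\le4\|q_b\|_\infty.
\end{equation}
If $b$ is supported on a graph of maximal degree at most $d$, then
\begin{equation}\label{eq:Sidon-graph}
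 \sum_{u<v}|b_{uv}|\le12\sqrt d\,\|q_b\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows by splitting $e(-z_u)$ and $e(z_v)$ into real and
imaginary parts. For $U\subset[N]$,
\[
 \sum_{u\in U,\ v\notin U}b_{uv}\,e(z_v-z_u)
 =\int_\T q_b(z+\theta\mathbf 1_{U^c})\,e(-\theta)\,d\theta.
\]
Hence $|\sum_{u\in U,v\notin U}b_{uv}\xi_u\eta_v|\le\|q_b\|_\infty$ for all
signs $\xi_u,\eta_v$. Averaging over all $U$ gives the second inequality.
Finally, \eqref{eq:Littlewood}, applied to the real and imaginary parts of $b$,
yields
\[
 \sum_{u<v}|b_{uv}|\le\sqrt d\,\row(b)\le2\sqrt{2d}\,\|b\|_*
 \le12\sqrt d\,\|q_b\|_\infty.
 \qedhere
\]
\end{proof}

The next estimate comes from the bound of Rudelson and Vershynin for the cut
norm of a random submatrix \cite[Theorem~1.5]{RV}. We include their argument in
the form needed here.

\begin{lemma}\label{lem:RV}
If $c:[N]\to[r]$ is a uniformly random coloring, then
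\[
 \E\|b^c\|_*\le100\,r^{-1/2}\|b\|_*.
\]
\end{lemma}

\begin{proof}
It suffices to prove the estimate for real $b$ with constant $50$. Let
$\delta=1/r$, and let $\delta_u,\delta'_v$ be independent Bernoulli variables
of mean $\delta$. For any real matrix $A$, symmetrization with independent
signs $\epsilon_u$ and the contraction principle \cite[Theorem~4.12]{LT} give
\begin{align}
 \E\|(\delta_uA_{uv})\|_*
 &=\E\max_\eta\sum_u\delta_u|(A\eta)_u|
 \le\delta\|A\|_*+2\E\max_\eta\Bigl|\sum_u\epsilon_u\delta_u|(A\eta)_u|\Bigr|
 \notag\\
 &\le\delta\|A\|_*+4\E\sum_v\Bigl|\sum_u\epsilon_u\delta_uA_{uv}\Bigr|
 \le\delta\|A\|_*+4\sqrt\delta\,\col(A).
 \label{eq:one-sided}
\end{align}
Apply \eqref{eq:one-sided} conditionally to $A=(\delta'_vb_{uv})$, and then to
the transpose of $b$. Since $\E\col(A)=\delta\col(b)$, we obtain from
\eqref{eq:Littlewood} that
\[
 \E\|(\delta_u\delta'_vb_{uv})\|_*
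 \le\delta^2\|b\|_*+4\delta^{3/2}\bigl(\row(b)+\col(b)\bigr)
 \le(1+8\sqrt2)\,\delta^{3/2}\|b\|_*.
\]

The diagonal of $b$ vanishes. Thus $(\delta_u\delta_vb_{uv})$ is four times the
average, over $U\subset[N]$, of its restrictions to $U\times U^c$. Each
restriction has the same law as the corresponding restriction of
$(\delta_u\delta'_vb_{uv})$. Consequently,
\[
 \E\|(\delta_u\delta_vb_{uv})\|_*\le50\,\delta^{3/2}\|b\|_*.
\]
The matrix $b^c$ is a sum of $r$ matrices distributed as
$(\delta_u\delta_vb_{uv})$, one for each color, and the result follows.
\end{proof}

\begin{corollary}\label{cor:concentration}
Suppose that $b$ is supported on a graph of maximal degree at most $d$, that
$\|q_b\|_\infty\le1$, and that $|b_{uv}|\le\beta$ for all $u,v$. If
$c:[N]\to[r]$ is uniformly random and $\lambda>0$, then
\[
 \Pp\bigl\{\|q_{b^c}\|_\infty>1600\,r^{-1/2}+\lambda\bigr\}
 \le\exp\Bigl(-\frac{\lambda^2}{12\beta d^{3/2}}\Bigr).
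\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:RV} and \eqref{eq:norm-equivalence},
$\E\|q_{b^c}\|_\infty\le1600r^{-1/2}$. Changing the color of a vertex $v$
changes $\|q_{b^c}\|_\infty$ by at most
$\beta_v:=\sum_u(|b_{uv}|+|b_{vu}|)$. We have $\beta_v\le d\beta$, and
$\sum_v\beta_v\le24\sqrt d$ by \eqref{eq:Sidon-graph}. Hence
$\sum_v\beta_v^2\le24\beta d^{3/2}$. The bounded differences inequality
\cite{McDiarmid} bounds the probability of an upward deviation $\lambda$ by
$\exp(-2\lambda^2/\sum_v\beta_v^2)$.
\end{proof}

\section{Finite blocks}\label{sec:blocks}

We work on $\T\times\T^N$, with variable $\zeta=(y,z)$, and consider
trigonometric polynomials of the form
\[
 h(y,z)=\sum_ah_a(y)\chi_a(z),
 \qquad \chi_{\{u,v\}}(z):=e(z_v-z_u)\quad(u<v).
\]
For a coloring $c$ of $[N]$, let $P_ch$ be the part of this sum indexed by the
monochromatic edges. If the colors are labeled $0,\ldots,R-1$, then
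\begin{equation}\label{eq:Pc}
 P_ch(y,z)=\frac1R\sum_{l=0}^{R-1}h\Bigl(y,z-\frac{lc}R\Bigr).
\end{equation}
In particular, $P_c$ is a contraction for the supremum norm.

We use two classical kernels. By the Rudin--Shapiro construction
\cite{Rudin59}, for every $T$ there are signs $(\epsilon_j)_{|j|<T}$ with
\begin{equation}\label{eq:RS}
 \Bigl\|\sum_{|j|<T}\epsilon_je_j\Bigr\|_\infty\le5\sqrt{2T}\le8\sqrt T.
\end{equation}
The normalized Fej\'er kernel $\kappa_T$ takes values in $[0,1]$, has spectrum
in $(-T,T)$, and satisfies
\begin{equation}\label{eq:Fejer}
 \kappa_T(0)=1,\qquad
 \int_\T\kappa_T=\frac1T,\qquad
 \sum_{t\in\Z/T\Z}\kappa_T\Bigl(y-\frac tT\Bigr)=1,\qquad
 \kappa_T(y)\le\frac1{(2T\|y\|_\T)^2}.
\end{equation}

The next proposition is the finite form of Theorem~\ref{thm:A}. Its essential
feature is that the number of colors does not depend on $n$ or $L$.

\begin{proposition}\label{prop:block}
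For every $\varepsilon>0$ there is $R\in\N$ with the following property. For
all $n,L\in\N$ there are $N\in\N$ and two disjoint finite sets $E^+,E^-$ of
characters of $\T\times\T^N$, all of the form $e(jy)\chi_a(z)$, such that:
\begin{enumerate}
\item[(a)] if $V$ is a subspace of $\spn E^+$ or of $\spn E^-$ and
$\dim V\le L$, there is a coloring $c$ of $[N]$ with $R$ colors for which
\[
 \|P_ch\|_\infty\le\varepsilon\|h\|_\infty\qquad(h\in V);
\]
\item[(b)] there is $g\in\spn(E^+\cup E^-)$ with $\|g\|_\infty\le1$ such that,
for any $\zeta_1,\ldots,\zeta_n\in\T\times\T^N$, some point $\zeta$ satisfies
\[
 \re g(\zeta+\zeta_i)\ge\frac12\qquad(1\le i\le n).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $r$ with $1600r^{-1/2}\le\varepsilon/8$, and put $R=4r$. Given $n$ and
$L$, apply Proposition~\ref{prop:graph} with $Q=10^n$ and $m=12n$. This fixes
$\Delta$, and $N$ will be taken large in terms of $\varepsilon$, $n$ and $L$.
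With $T=\Delta N$ and the signs in \eqref{eq:RS}, define
\[
 E^\pm:=\{e(jy)\chi_a(z):a\in\mathcal E,\ |j|<T,\ \epsilon_j=\pm1\}.
\]

\proofstep{1}{The function on the union}
Set
\[
 g(y,z):=\sum_{t\in\Z/T\Z}\kappa_T\Bigl(y-\frac tT\Bigr)\chi_{a_t}(z).
\]
Then $g\in\spn(E^+\cup E^-)$, and $\|g\|_\infty\le1$ by \eqref{eq:Fejer}. Given
$\zeta_i=(y_i,z_i)$ for $1\le i\le n$, let
\[
 I:=\bigl\{t:\|y_i-t/T\|_\T<6/T\text{ for some }i\bigr\}.
\]
We have $1\le|I|\le12n$, and the last estimate in \eqref{eq:Fejer} gives
\[
 \sum_{t\notin I}\kappa_T\Bigl(y_i-\frac tT\Bigr)
 \le2\sum_{j\ge6}\frac1{4j^2}\le\frac1{10}.
\]
Divide $\T$ into ten arcs of equal length, and color each vertex $v$ by the
list of arcs containing the $v$th coordinates of $z_1,\ldots,z_n$. This uses at
most $Q$ colors. A monochromatic edge $a$ satisfies
$\re\chi_a(z_i)\ge\cos(\pi/5)>4/5$ for every $i$. Take $t_0$ from
Proposition~\ref{prop:graph}(iii), and put $\zeta=(t_0/T,0)$. Then
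\[
 \re g(\zeta+\zeta_i)
 =\sum_t\kappa_T\Bigl(y_i-\frac tT\Bigr)\re\chi_{a_{t_0+t}}(z_i)
 \ge\frac9{10}\cdot\frac45-\frac1{10}>\frac12.
\]
This proves (b).

\proofstep{2}{The coefficients of a function on one half}
Let $h=\sum_{a\in\mathcal E}h_a\chi_a$ belong to $\spn E^\pm$, with
$\|h\|_\infty\le1$. By \eqref{eq:Sidon-graph} and
Proposition~\ref{prop:graph}(i),
\[
 \sum_a|h_a(y)|\le12\sqrt{\log N}\qquad(y\in\T).
\]
The signs $\epsilon_j$ are constant on the spectrum of $h_a$, so
$h_a=\pm h_a*\sum_j\epsilon_je_j$. Thus
$\|h_a\|_\infty\le8\sqrt T\,\|h_a\|_1$ by \eqref{eq:RS}. Integrating the
preceding inequality in $y$ yields
\begin{equation}\label{eq:envelope}
 \sum_a\|h_a\|_\infty\le96\sqrt{\Delta N\log N}.
\end{equation}

\proofstep{3}{Removal of the heavy edges}
Let $V\ne\{0\}$ be as in (a), and let $\mathcal N$ be a $\frac12$-net in its
unit sphere with $|\mathcal N|\le5^{2L}$. Put $\beta=N^{-1/8}$. Call an edge
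$a$ \emph{heavy} if $\|h_a\|_\infty>\beta$ for some $h\in\mathcal N$. By
\eqref{eq:envelope}, the number of heavy edges is at most
\[
 96\cdot5^{2L}N^{5/8}\sqrt{\Delta\log N}\le\tfrac12N^{3/4}
\]
when $N$ is large. Proposition~\ref{prop:graph}(ii) provides a coloring $c_0$
of $[N]$ with four colors in which no heavy edge is monochromatic. For
$h\in\mathcal N$ and $y\in\T$, the polynomial $P_{c_0}h(y,\cdot)$ has norm at
most one, and all its coefficients have modulus at most $\beta$.

\proofstep{4}{Random coloring of the remaining edges}
Let $Y\subset\T$ be the subgroup of order $7T$, and let $c_1:[N]\to[r]$ be
uniformly random. By Corollary~\ref{cor:concentration} with
$\lambda=\varepsilon/8$, the estimates
\begin{equation}\label{eq:grid}
 \|P_{c_1}P_{c_0}h(y,\cdot)\|_\infty\le\frac\varepsilon4
 \qquad(h\in\mathcal N,\ y\in Y)
\end{equation}
hold simultaneously outside an event of probability at most
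\[
 7\Delta N\cdot5^{2L}
 \exp\Bigl(-\frac{\varepsilon^2N^{1/8}}{768(\log N)^{3/2}}\Bigr).
\]
This bound does not depend on $V$ and is less than one for large $N$. Fix $c_1$
satisfying \eqref{eq:grid}. The coloring $c=(c_0,c_1)$ has $R$ colors, and
$P_c=P_{c_1}P_{c_0}$.

Every point of $\T$ is within $1/(14T)$ of $Y$, and $2\pi/14<1/2$. By
Bernstein's inequality, a polynomial of degree at most $T$ has supremum norm at
most twice its maximum modulus on $Y$. Hence
$\|P_ch\|_\infty\le\varepsilon/2$ for $h\in\mathcal N$. Since $\mathcal N$ is a
$\frac12$-net, the norm of $P_c$ on $V$ is at most $\varepsilon$. This proves
(a).
\end{proof}

\begin{remark}
The splitting enters only through \eqref{eq:envelope}. The function $g$ has a
coefficient of norm at least one on every edge. On either half, the norms of
the coefficients of a function bounded by one sum to $N^{1/2+o(1)}$. Its heavy
edges therefore form a subgraph small enough to be colored with four colors.
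\end{remark}

\section{Solution of the union problem}\label{sec:union}

\subsection{Transfer to the circle}

The blocks will be combined on $\Omega=\T^\N$ and then moved to $\T$ by the
usual lacunary substitution. Given positive integers $(d_j)$, let $\mathcal Q$
be the space of trigonometric polynomials on $\Omega$ whose degree in the $j$th
variable is at most $d_j$ for every $j$. Define
\[
 m_j:=100\cdot2^jd_j,\qquad \lambda_1:=1,\qquad
 \lambda_{j+1}:=m_j\lambda_j,
\]
and let $\iota:\T\to\Omega$ be the homomorphism
$\iota(s)=(\lambda_js)_{j\ge1}$.

\begin{lemma}\label{lem:transfer}
With this notation, the following statements hold.
\begin{enumerate}
\item[(i)] If $\theta\in\Omega$ and $\theta_j=0$ for $j<j_0$, there is
$s\in\T$ with $\|s\|_\T\le1/\lambda_{j_0}$ such that
\[
 \|F(\cdot-\theta)-F(\cdot-\iota(s))\|_\infty\le\tfrac1{10}\|F\|_\infty
 \qquad(F\in\mathcal Q).
\]
\item[(ii)] One has $\|F\|_\infty\le2\|F\circ\iota\|_\infty$ for every
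$F\in\mathcal Q$.
\item[(iii)] The map $(n_j)\mapsto\sum_jn_j\lambda_j$ is injective on the
finitely supported integer sequences with $|n_j|\le d_j$. Its value is positive
whenever the last nonzero $n_j$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t_j\in[-\frac12,\frac12]$ successively so that
$\lambda_j\sum_{i\le j}t_i/\lambda_i\equiv\theta_j\pmod1$, and put
$s=\sum_it_i/\lambda_i$. Then $t_j=0$ for $j<j_0$, so
$\|s\|_\T\le1/\lambda_{j_0}$. Moreover,
$\|\lambda_js-\theta_j\|_\T\le1/m_j$ for every $j$. Bernstein's inequality in
each variable proves (i), because $2\pi\sum_jd_j/m_j<1/10$. It follows from (i)
that $\|F\|_\infty\le\|F\circ\iota\|_\infty+\frac1{10}\|F\|_\infty$, which
gives (ii). Statement (iii) follows from $2\sum_{i<j}d_i\lambda_i<\lambda_j$.
\end{proof}

\subsection{The two sets}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $R$ be given by Proposition~\ref{prop:block} for $\varepsilon=1/32$.

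\proofstep{1}{Weights and blocks}
For $k\ge1$, introduce variables $x^{(k)}\in\T^k$. Put $T_k=k2^{k+1}$ and
\[
 \rho_k(x^{(k)}):=1-\prod_{i=1}^k\bigl(1-\kappa_{T_k}(x^{(k)}_i)\bigr),
 \qquad
 w_k:=\rho_k\prod_{j<k}(1-\rho_j).
\]
Then $0\le\rho_k\le1$ and $\int\rho_k\le2^{-k-1}$. Also, $\rho_k=1$ whenever
one coordinate of $x^{(k)}$ is zero. It follows that
\begin{equation}\label{eq:weights}
 w_k\ge0,\qquad \sum_kw_k\le1,\qquad \int\prod_{j<k}(1-\rho_j)\ge\frac12.
\end{equation}

Let $W_k$ be the finite set of characters occurring in $w_k$. Apply
Proposition~\ref{prop:block} with $n=k$ and $L=|W_k|$. We obtain sets $E_k^\pm$
and a polynomial $g_k$ in new variables $\zeta^{(k)}=(y^{(k)},z^{(k)})$. Put
\[
 S_k^\pm:=\{\gamma\gamma':\gamma\in W_k,\ \gamma'\in E_k^\pm\},
 \qquad S_k:=S_k^+\cup S_k^-.
\]
List the scalar variables in the order
$x^{(1)},y^{(1)},z^{(1)},x^{(2)},y^{(2)},z^{(2)},\ldots$, and regard them as
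the coordinates of $\Omega$. Each variable has bounded degree in
$\bigcup_kS_k$, so we may choose $(d_j)$ with $\bigcup_kS_k\subset\mathcal Q$.

For a character $\gamma$ of $\Omega$, define $\nu(\gamma)\in\Z$ by
$\gamma\circ\iota=e_{\nu(\gamma)}$, and set
\[
 \Lambda^\pm:=\bigcup_{k\ge1}\nu(S_k^\pm).
\]
The sets $S_k^\pm$ are pairwise disjoint, and the last nonzero exponent of each
of their elements is $1$. By Lemma~\ref{lem:transfer}(iii), $\Lambda^+$ and
$\Lambda^-$ are disjoint subsets of $\N$.

\proofstep{2}{Lifting bounded functions}
For $h\in L^\infty_{\Lambda^+\cup\Lambda^-}$, put
$\widetilde h_k:=\sum_{\gamma\in S_k}\widehat h(\nu(\gamma))\gamma$. We claim
that
\begin{equation}\label{eq:lift}
 \Bigl\|\sum_{k\le K}\widetilde h_k\Bigr\|_\infty\le2\|h\|_\infty
 \qquad(K\in\N).
\end{equation}
The polynomial $\widetilde h_k$ depends only on $x^{(1)},\ldots,x^{(k)}$ and
$\zeta^{(k)}$, and it has mean zero in $\zeta^{(k)}$. If $h$ is a polynomial,
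\eqref{eq:lift} follows from Lemma~\ref{lem:transfer}(ii) by integrating in the
variables $\zeta^{(k)}$ with $k>K$. In general, apply this to the Fej\'er means
of $h$ and pass to the limit.

Now fix $x=(x^{(k)})_k$ and $\alpha\in\{1,-1,i,-i\}$. The functions
$\re(\alpha\widetilde h_k(x,\cdot))$ have mean zero and depend on different
variables. Their maxima are therefore nonnegative, and by \eqref{eq:lift} the
sum of these maxima is at most $2\|h\|_\infty$. Adding the four choices of
$\alpha$ gives
\begin{equation}\label{eq:ell-one}
 \sum_k\|\widetilde h_k(x,\cdot)\|_\infty\le8\|h\|_\infty
 \qquad\text{for every }x.
\end{equation}

\proofstep{3}{Each half is a Lust-Piquard set}
Fix a sign and an integer $k_0$. Let $h$ have spectrum in
$\bigcup_{k\ge k_0}\nu(S_k^\pm)$, with $\|h\|_\infty=1$. For $k\ge k_0$, write
\[
 \widetilde h_k=\sum_{\gamma\in W_k}\gamma(x)\,h_{k,\gamma}(\zeta^{(k)}),
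 \qquad h_{k,\gamma}\in\spn E_k^\pm.
\]
The span of the functions $h_{k,\gamma}$ has dimension at most $|W_k|$ and
contains $\widetilde h_k(x,\cdot)$ for every $x$.
Proposition~\ref{prop:block}(a) gives a coloring $c_k$, with colors
$0,\ldots,R-1$, such that
\[
 \|P_{c_k}\widetilde h_k(x,\cdot)\|_\infty
 \le\tfrac1{32}\|\widetilde h_k(x,\cdot)\|_\infty
 \qquad\text{for every }x.
\]
Let $\omega\in\Omega$ have $z^{(k)}$-component $c_k/R$ for $k\ge k_0$, and let
all its other coordinates be zero. Put $F_K=\sum_{k\le K}\widetilde h_k$. By
\eqref{eq:Pc} and \eqref{eq:ell-one},
\[
 \Bigl\|\frac1R\sum_{l=0}^{R-1}F_K(\cdot-l\omega)\Bigr\|_\infty
 =\Bigl\|\sum_{k_0\le k\le K}P_{c_k}\widetilde h_k\Bigr\|_\infty\le\frac14.
\]

Lemma~\ref{lem:transfer}(i), applied to $l\omega$, provides points $s_l$ that
do not depend on $K$ and satisfy $\|s_l\|_\T\le1/\lambda_{k_0}$. For
$\sigma=\frac1R\sum_l\delta_{s_l}$, that lemma and \eqref{eq:lift} give
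\[
 \|(F_K\circ\iota)*\sigma\|_\infty\le\frac14+\frac2{10}<\frac12.
\]
Since $F_K\circ\iota\to h$ in $L^2(\T)$, we conclude that
$\|h*\sigma\|_\infty\le1/2$. As $\lambda_{k_0}\to\infty$,
Lemma~\ref{lem:criterion} shows that $\Lambda^+$ and $\Lambda^-$ are
Lust-Piquard sets.

\proofstep{4}{The union is not a Lust-Piquard set}
Define
\[
 g:=\sum_{k\ge1}(w_kg_k)\circ\iota.
\]
By \eqref{eq:weights}, the series converges pointwise and its partial sums are
bounded by one. Thus $g\in L^\infty_{\Lambda^+\cup\Lambda^-}$,
$\|g\|_\infty\le1$ and $\widehat g(0)=0$.

Let $\sigma=\frac1k\sum_{i=1}^k\delta_{s_i}$ be any average. Apply
\eqref{eq:lift} to $g*\sigma$ with $K=k$, and integrate in
$\zeta^{(1)},\ldots,\zeta^{(k-1)}$. This gives
\begin{equation}\label{eq:top-block}
 \Bigl\|\frac1k\sum_{i=1}^k(w_kg_k)(\cdot-\iota(s_i))\Bigr\|_\infty
 \le2\|g*\sigma\|_\infty.
\end{equation}
For $1\le i\le k$, set the variable $x^{(k)}_i$ equal to the corresponding
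coordinate of $\iota(s_i)$. All $k$ translates of $\rho_k$ then equal one. By
Proposition~\ref{prop:block}(b), we can fix $\zeta^{(k)}$ so that all $k$
translates of $g_k$ have real part at least $1/2$. Integrating in
$x^{(1)},\ldots,x^{(k-1)}$ and using \eqref{eq:weights}, we see that the
left-hand side of \eqref{eq:top-block} is at least $1/4$. Hence
\[
 \|g*\sigma\|_\infty\ge\frac18
 \qquad\text{for every average }\sigma.
\]
Lemma~\ref{lem:means}(ii), with $D=\T$, provides an invariant mean $M$ with
$|M(g)|\ge1/8$.
\end{proof}

\section{Unions with $D$-Lust-Piquard sets}\label{sec:positive}

Throughout this section, $\Lambda_2$ is a $D$-Lust-Piquard set for a countable
dense subgroup $D$. A \emph{density} is a nonnegative trigonometric polynomial
with integral one. Starting from a function on $\Lambda_1\cup\Lambda_2$ that
violates \eqref{eq:LP}, we shall construct one on $\Lambda_1$. The next lemma
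performs one stage of the construction.

\begin{lemma}\label{lem:refinement}
Let $\Lambda_1\subset\Z$ and $f\in L^\infty_{\Lambda_1\cup\Lambda_2}$, and
suppose that $M(f)=1$ for some invariant mean $M$. Let $\varphi$ be a density,
$n\in\N$, $\eta>0$, and let $\mathcal K$ be a finite set of trigonometric
polynomials. There is a density $\psi$ such that:
\begin{enumerate}
\item[(i)] $\|f*\psi*\sigma\|_\infty\ge1/2$ for every average $\sigma$ of
length $n$;
\item[(ii)] the uniform distance from $f*(\psi-\varphi)$ to $C_{\Lambda_1}$ is
less than $\eta$;
\item[(iii)] $\|(\psi-\varphi)*K\|_1<\eta$ for every $K\in\mathcal K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\proofstep{1}{Discretization of the density}
Let $(\sigma_l)$ be an asymptotically invariant sequence of averages supported
in $D$. By Lemma~\ref{lem:means}, it converges weak$^*$ to Lebesgue measure.
For large $l$, the finitely supported probability measures
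\[
 \tau_l:=\frac{\varphi\,\sigma_l}{\int\varphi\,d\sigma_l}
\]
are therefore well defined, and they converge weak$^*$ to $\varphi(t)\,dt$. If
$h\in L^\infty_{\Lambda_2}$ and $j\in\Z$, then Lemma~\ref{lem:means}(ii),
applied to $e_{-j}h-\widehat h(j)$, gives
\[
 h*(e_j\sigma_l)=e_j\cdot\bigl((e_{-j}h)*\sigma_l\bigr)
 \longrightarrow\widehat h(j)e_j
 \quad\text{in }L^\infty(\T).
\]
Summing over the spectrum of $\varphi$, we obtain
\begin{equation}\label{eq:tau-convergence}
 \|h*\tau_l-h*\varphi\|_\infty\longrightarrow0
 \qquad(h\in L^\infty_{\Lambda_2}).
\end{equation}

\proofstep{2}{Large values on short arcs}
Consider the trigonometric polynomial
\[
 \Phi(x):=M\bigl(\varphi(x-\cdot)f\bigr)
 =\sum_j\widehat\varphi(j)M(e_{-j}f)\,e(jx).
\]
For every average $\sigma$, the function $\Phi*\sigma$ has integral one and
Lipschitz constant at most $\|\Phi'\|_\infty$. Call a closed arc
\emph{admissible for $\sigma$} if $\re(\Phi*\sigma)\ge0.9$ on it. There is
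$\ell_0\in(0,1)$ such that every $\sigma$ has an admissible arc of length
$\ell_0$.

Let $b\ge0$ be continuous with integral one. The invariance of $M$ gives
\[
 M\bigl(b\cdot(f*\sigma*\tau_l)\bigr)
 =M\Bigl((f*\sigma)\int b(\cdot+t)\,d\tau_l(t)\Bigr).
\]
The inner integral converges uniformly to $\int b(x)\varphi(x-\cdot)\,dx$.
Hence
\[
 M\bigl(b\cdot(f*\sigma*\tau_l)\bigr)\longrightarrow\int b\cdot(\Phi*\sigma),
\]
uniformly over all averages $\sigma$ and all translates of $b$. Fix
$0<\ell\le\ell_0$, and take $b$ supported in an arc of length $\ell$. Since $M$
is positive and $M(b)=1$, every sufficiently large $l$ satisfies
\begin{equation}\label{eq:ess-sup}
 \operatorname*{ess\,sup}_I\re(f*\sigma*\tau_l)\ge0.8
\end{equation}
for all $\sigma$ and all arcs $I$ of length $\ell$ that are admissible for
$\sigma$.

\proofstep{3}{Uniform smoothing}
Fix $\ell$ and $l$ as in \eqref{eq:ess-sup}. The pairs $(\sigma,I)$, where
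$\sigma$ has length $n$ and $I$ is an admissible arc of length $\ell$, are
parametrized by a compact subset of $\T^n\times\T$. For each pair there is a
continuous $b'\ge0$ with integral one, supported in the interior of $I$, such
that
\[
 \re\int b'\cdot(f*\sigma*\tau_l)>0.7.
\]
The same $b'$ works for all nearby pairs, so finitely many functions $b'$
suffice. For a Fej\'er kernel $K$ of sufficiently large order, all of them
satisfy $\|b'*K-b'\|_1\le0.1/\|f\|_\infty$. Thus
\[
 \max_I\re(f*\sigma*\tau_l*K)\ge0.6
\]
for every pair. The Lipschitz constant of $f*\sigma*\tau_l*K$ is at most
$\|f\|_\infty\|K'\|_1$. Consequently, there is $\ell'\in(0,\ell]$, independent
of the pair, such that $I$ contains a closed arc of length $\ell'$ on which
$\re(f*\sigma*\tau_l*K)\ge1/2$. This smaller arc is again admissible for
$\sigma$.

Start from $\ell_0$ and repeat Steps~2 and~3, each time replacing $\ell$ by
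$\ell'$. We obtain indices $l_i\to\infty$, Fej\'er kernels $K_i$ whose orders
tend to infinity, and densities $\psi_i:=\tau_{l_i}*K_i$. For each $\sigma$ of
length $n$, the resulting nested arcs have a common point $x_\sigma$, and
\begin{equation}\label{eq:common-peak}
 \re(f*\psi_i*\sigma)(x_\sigma)\ge\frac12\qquad(i\in\N).
\end{equation}

\proofstep{4}{Convex combinations}
Every bounded functional on $C(\T)$ that vanishes on $C_{\Lambda_1}$ has the
form $F\mapsto(F*\mu)(0)$, where $\mu$ is a measure with $\widehat\mu=0$ on
$\Lambda_1$. Then $h=f*\mu$ belongs to $L^\infty_{\Lambda_2}$. By
\eqref{eq:tau-convergence},
\[
 \|h*(\psi_i-\varphi)\|_\infty
 \le\|h*\tau_{l_i}-h*\varphi\|_\infty
 +\|h\|_\infty\|\varphi*K_i-\varphi\|_1\longrightarrow0.
\]
Therefore $f*(\psi_i-\varphi)$ tends weakly to zero in $C(\T)/C_{\Lambda_1}$.
Moreover, $\widehat\psi_i\to\widehat\varphi$ pointwise, so $\psi_i$ satisfies
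(iii) for all $i$ beyond some $i_0$. By Mazur's theorem, a finite convex
combination $\psi$ of the $\psi_i$ with $i\ge i_0$ satisfies (ii). It also
satisfies (iii), and (i) follows from \eqref{eq:common-peak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\Lambda_1\cup\Lambda_2$ is not a Lust-Piquard set. The hypotheses
are preserved when both sets are translated. After translating, subtracting a
constant and rescaling, we may therefore assume that there are
$f\in L^\infty_{\Lambda_1\cup\Lambda_2}$ and an invariant mean $M$ with
$\widehat f(0)=0$ and $M(f)=1$.

Put $\varphi_0=1$ and $\eta_n=2^{-n}/(8\|f\|_\infty)$. Once $\varphi_{n-1}$ and
$K^{(1)},\ldots,K^{(n-1)}$ have been chosen, let $\varphi_n$ be the density
given by Lemma~\ref{lem:refinement} for $\varphi_{n-1}$, $n$, $\eta_n$ and
these kernels. Then choose a Fej\'er kernel $K^{(n)}$ with
$\|\varphi_n*K^{(n)}-\varphi_n\|_1\le\eta_n$. Let $\mu$ be a weak$^*$ cluster
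point of the probability measures $\varphi_n(t)\,dt$. Property (iii) yields
\[
 \|\mu*K^{(n)}-\varphi_n\|_1\le\sum_{j\ge n}\eta_j\le\frac1{8\|f\|_\infty}.
\]
If $\sigma$ is an average of length $n$, property (i) now gives
\begin{equation}\label{eq:f-mu-large}
 \|f*\mu*\sigma\|_\infty\ge\|f*\mu*K^{(n)}*\sigma\|_\infty
 \ge\frac12-\frac18.
\end{equation}

On the other hand, property (ii) allows us to write
$f*(\varphi_n-\varphi_{n-1})=h_n+r_n$, where $h_n\in C_{\Lambda_1}$,
$r_n\in C(\T)$ and $\|r_n\|_\infty\le\eta_n$. The function $r=\sum_nr_n$ is
continuous. Since $f*\varphi_0=0$, comparison of Fourier coefficients shows
that $f*\mu-r\in L^\infty_{\Lambda_1}$. As $\Lambda_1$ is a Lust-Piquard set,
every invariant mean assigns to $f*\mu$ its integral, which is zero. By
Lemma~\ref{lem:means}(ii), this contradicts \eqref{eq:f-mu-large}.
\end{proof}

\section{Proof of Theorem~C}\label{sec:IP}

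We construct a bounded function that has integral one and is small on a dense
open set. Its spectrum stays inside the IP-set because it is built from
\emph{multi-affine} polynomials, that is, polynomials of degree at most one in
each variable.

\begin{lemma}\label{lem:multiaffine}
For every $\varepsilon>0$ there are $d\in\N$ and a multi-affine polynomial $B$
on $\mathbb C^d$ such that
\[
 B(0,\ldots,0)=1,\qquad B(1,\ldots,1)=0,\qquad
 \sup_{|w_1|,\ldots,|w_d|\le1}|B(w)|\le1+\varepsilon.
\]
\end{lemma}

\begin{proof}
For $0<t<1$, consider the polynomial of degree $d$
\[
 A(w):=\frac{1-w}{1-tw}\,(1-t^dw^d).
\]
It satisfies $A(0)=1$ and $A(1)=0$. If $|w|=1$, then
\[
 |1-tw|^2=(1-t)^2+t|1-w|^2\ge\frac{(1+t)^2}4|1-w|^2.
\]
Thus $|A|\le2(1+t^d)/(1+t)$ on the closed unit disc. Choose first $t$ and then
$d$ so that this bound is at most $1+\varepsilon$. Let $B$ be the symmetric
multi-affine polynomial in $d$ variables with $B(w,\ldots,w)=A(w)$. By the
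Grace--Walsh--Szeg\H o coincidence theorem \cite[Section~3.4]{RS}, every value
of $B$ on the closed unit polydisc is a value of $A$ on the closed unit disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The Lust-Piquard property passes to subsets, translates and reflections. It
therefore suffices to consider the IP-set $\Lambda$ generated by a sequence of
positive integers $(p_n)$.

\proofstep{1}{One factor for each point of a dense sequence}
Let $(x_j)$ be dense in $\T$. Let $B_j$, in $d_j$ variables, be given by
Lemma~\ref{lem:multiaffine} with $\varepsilon=2^{-j}$. By the pigeonhole
principle, applied to the partial sums of $\sum_np_nx_j$, every tail of $\N$
contains finite nonempty intervals $J$ for which
$\|x_j\sum_{n\in J}p_n\|_\T$ is arbitrarily small. Since $B_j(1,\ldots,1)=0$,
we can choose pairwise disjoint intervals $J_{j,i}$, for $j\ge1$ and
$1\le i\le d_j$, such that
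\[
 f_j(x):=B_j\bigl(e(q_{j,1}x),\ldots,e(q_{j,d_j}x)\bigr),
 \qquad q_{j,i}:=\sum_{n\in J_{j,i}}p_n,
\]
satisfies $|f_j(x_j)|<1/10$.

\proofstep{2}{The limit of the products}
Put $F_K=f_1\cdots f_K$. The polynomials $B_j$ are multi-affine and the
intervals are disjoint, so the spectrum of $F_K$ lies in $\Lambda$. Since all
$q_{j,i}$ are positive, $\widehat F_K(0)=1$. Moreover,
$\|F_K\|_\infty\le\prod_j(1+2^{-j})\le3$, and for $j\le K$ we have
$|F_K|\le3/10$ on the open set $U_j=\{|f_j|<1/10\}$.

Let $F$ be a weak$^*$ cluster point of $(F_K)$ in $L^\infty(\T)$. Then
$F\in L^\infty_\Lambda$ and $\widehat F(0)=1$, while $|F|\le3/10$ almost
everywhere on the dense open set $U=\bigcup_jU_j$.

\proofstep{3}{The invariant mean}
Let $\sigma=\frac1n\sum_i\delta_{s_i}$ be an average. The open set
$\bigcap_i(U+s_i)$ is nonempty, and $|F*\sigma|\le3/10$ almost everywhere on
it. Hence $\|(F-1)*\sigma\|_\infty\ge7/10$. By Lemma~\ref{lem:means}(ii), some
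invariant mean satisfies $|M(F)-\widehat F(0)|\ge7/10$. Thus $\Lambda$ is not a
Lust-Piquard set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Drury}
S.~W. Drury, \emph{Sur les ensembles de Sidon}, C. R. Acad. Sci. Paris S\'er.
A \textbf{271} (1970), 162--163.

\bibitem{Erdos}
P.~Erd\H os, \emph{On circuits and subgraphs of chromatic graphs}, Mathematika
\textbf{9} (1962), 170--175.

\bibitem{Fournier}
J.~J.~F. Fournier, \emph{Two UC-sets whose union is not a UC-set}, Proc. Amer.
Math. Soc. \textbf{84} (1982), 69--72.

\bibitem{LT}
M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer,
Berlin, 1991.

\bibitem{LLQR}
P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'iguez-Piazza, \emph{Some
translation-invariant Banach function spaces which contain $c_0$}, Studia Math.
\textbf{163} (2004), 137--155; arXiv:0912.3133.

\bibitem{LR06}
P.~Lef\`evre and L.~Rodr\'iguez-Piazza, \emph{The union of a Riesz set and a
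Lust-Piquard set is a Riesz set}, J. Funct. Anal. \textbf{233} (2006),
545--560.

\bibitem{LR09}
P.~Lef\`evre and L.~Rodr\'iguez-Piazza, \emph{Invariant means and thin sets in
harmonic analysis with applications to prime numbers}, J. London Math. Soc. (2)
\textbf{80} (2009), 72--84.

\bibitem{Li}
D.~Li, \emph{A class of Riesz sets}, Proc. Amer. Math. Soc. \textbf{119}
(1993), 889--892.

\bibitem{LP81}
F.~Lust-Piquard, \emph{\'El\'ements ergodiques et totalement ergodiques dans
$L^\infty(\Gamma)$}, Studia Math. \textbf{69} (1981), 191--225.

\bibitem{LP89}
F.~Lust-Piquard, \emph{Bohr local properties of $C_\Lambda(\T)$}, Colloq. Math.
\textbf{58} (1989), 29--38.

\bibitem{McDiarmid}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in
Combinatorics 1989, London Math. Soc. Lecture Note Ser., vol.~141, Cambridge
Univ. Press, 1989, 148--188.

\bibitem{RS}
Q.~I. Rahman and G.~Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford
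Univ. Press, Oxford, 2002.

\bibitem{RubelShields}
L.~A. Rubel and A.~L. Shields, \emph{Invariant subspaces of $L^\infty$ and
$H^\infty$}, J. Reine Angew. Math. \textbf{272} (1974), 32--44.

\bibitem{RV}
M.~Rudelson and R.~Vershynin, \emph{Sampling from large matrices: an approach
through geometric functional analysis}, J. ACM \textbf{54} (2007), no.~4,
Art.~21.

\bibitem{Rudin59}
W.~Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc.
\textbf{10} (1959), 855--859.

\bibitem{Rudin72}
W.~Rudin, \emph{Invariant means on $L^\infty$}, Studia Math. \textbf{44}
(1972), 219--227.

\bibitem{Szarek}
S.~J. Szarek, \emph{On the best constants in the Khinchin inequality}, Studia
Math. \textbf{58} (1976), 197--208.

\bibitem{Talagrand}
M.~Talagrand, \emph{Some functions with a unique invariant mean}, Proc. Amer.
Math. Soc. \textbf{82} (1981), 253--256.

\end{thebibliography}

\end{document}
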